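\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Chaos in the vacuum Einstein equation]{Chaos in the vacuum Einstein equation with positive cosmological constant}
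\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vacuum Einstein equation in four dimensions, with positive cosmological constant, is chaotic in a regime where no singularity forms.

We first show that a homogeneous gravitational wave is partially reflected by a particular Taub--NUT--de Sitter spacetime.

We then use this to construct geodesically complete solutions on $\R \times S^3$ which bounce infinitely often, and for which the number of oscillations of the wave in each cycle can be prescribed. They contain hyperbolic horseshoes, of topological entropy arbitrarily close to $\sqrt\Lambda/2$, lying on the common boundary of the collapsing and the forever expanding solutions. We also obtain complete solutions with bounded volume and unbounded curvature.
\end{abstract}

\keywords{Einstein equation, gravitational wave, Bianchi IX, horseshoe, topological entropy}
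\subjclass[2020]{Primary 83C05; Secondary 37D05, 83C35, 83F05}
\maketitle
\tableofcontents

\section{Introduction}

The Cauchy problem for the Einstein equation and its linearisation is well understood on compact time intervals. In particular, Petersen \cite{Pet19} proved that on any globally hyperbolic vacuum spacetime, gravitational waves depend continuously on their initial data when both are taken modulo gauge. Such a result does not limit how fast nearby solutions separate in the long run. We show here that a closed vacuum universe can stay regular for all time and still be unpredictable: the Einstein flow contains a Smale horseshoe.

This cannot happen with cosmological constant $\Lambda \leq 0$. Tipler \cite{Tip79} excluded recurrence for generic closed universes, and by the recent proof of Bartnik's conjecture \cite{MOT26}, a timelike complete, spatially compact vacuum spacetime with $\Lambda \leq 0$ is static. We therefore consider
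\[
	\Ric(g) = \Lambda g, \qquad \Lambda > 0,
\]
and scale so that $\Lambda = 1$. Our solutions are Bianchi IX metrics
\begin{equation} \label{eq: metric}
	g = -dt^2 + r(t)^2\left(e^{2\beta(t)}\sigma_1^2 + e^{-2\beta(t)}\sigma_2^2\right) + c(t)^2\sigma_3^2
\end{equation}
on $\R \times S^3$, where the $\sigma_i$ are left invariant one-forms. If $\beta = 0$, the slices are Berger spheres, and $r$ and $c$ measure the base and the fibre of the Hopf fibration. The function $\beta$ is the amplitude of a gravitational wave.

Wald \cite{Wal83} showed that expanding solutions of the other Bianchi types approach de Sitter space. He proved the same for type IX if the spatial curvature is small compared to $\Lambda$. Type IX solutions may also collapse, as they all do for $\Lambda = 0$ \cite{LW89}. We describe solutions which do neither. Numerical studies have found homoclinic chaos in Bianchi IX with dust and $\Lambda > 0$ \cite{OOST02}, and solutions with several bounces \cite{BL19}. The rigorous theory of chaos in vacuum concerns the Mixmaster oscillations, see \cite{Rin01, LHWG11, BD23} and, for the numerical side, \cite{CL97}. There the chaotic set lies at the singularity, on the boundary of phase space, and no spacetime is itself recurrent. We are not aware of an earlier proof that the vacuum Einstein flow has a compact invariant set of positive entropy.

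Our first result, Theorem \ref{thm: reflection}, concerns the linearised Einstein equation. One solution $g_*$ in the Taub--NUT--de Sitter family \cite{Car68} has a degenerate horizon in both time directions, and is locally asymptotic to the Nariai spacetime there. We prove that the wave $\beta$ has a non-zero reflection coefficient on $g_*$.

Our main result is Theorem \ref{thm: main}. Call the time between two consecutive local minima of $r$ a \emph{cycle}. There are constants $\mu > 1$ and $N_*$ such that for \emph{every} sequence of integers $(N_n)_{n \in \Z}$ with
\[
	N_n \geq N_*, \qquad \mu^{-1} \leq N_{n+1}/N_n \leq \mu,
\]
there is a causally geodesically complete solution in which $\beta$ has exactly $N_n$ zeros during the $n$-th cycle. The sequences with values in $[N, \mu N]$ give a compact hyperbolic set, on which the return map is a full shift. Unbounded sequences give complete spacetimes with unbounded curvature. The sequence may also stop in either time direction, and be followed by collapse or by de Sitter expansion, as we choose. Consequently, the past of these universes puts no restriction on their fate (Corollary \ref{cor: final}). On the horseshoe, the linearised Einstein equation has solutions which grow exponentially modulo gauge (Corollary \ref{cor: linear}).

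The mechanism is as follows. The solution follows $g_*$ until the fibre has shrunk to a small size $\e$, and then bounces. During the bounce, a wave of amplitude comparable to $\e^{3/2}$ reverses the growth of $r$, so that the solution can follow $g_*$ again. Meanwhile the phase of the wave advances by about $2\pi/\e$. Because of the reflection, this phase determines the next amplitude, and hence the next $\e$.

That reflection along a homoclinic orbit produces horseshoes is known for saddle-centre equilibria of Hamiltonian systems, by work of Lerman \cite{Ler91}, Mielke, Holmes and O'Reilly \cite{MHO92} and Grotta Ragazzo \cite{GR94}. The last paper also studies reflection by analytic continuation. Those theorems do not apply here, since our equations are singular at $c = 0$, the frequency of the wave diverges there, and its backreaction is of order one. The final fixed point argument follows the idea of the anti-integrable limit \cite{AA90}, and the form of Theorem \ref{thm: main} is modelled on Moser's treatment of the Sitnikov problem \cite{Mos73}.

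Section \ref{sec: equations} sets up the equations and Section \ref{sec: reflection} treats the linearised problem. In Section \ref{sec: bounce} we follow a non-linear solution into a bounce. The main theorem is stated and proven in Section \ref{sec: chaos}. No computer assistance is needed.

All our solutions are spatially homogeneous. We do not classify the Bianchi IX solutions, and we make no claim about generic initial data.

\section{The Bianchi IX equations} \label{sec: equations}

Let $\sigma_1, \sigma_2, \sigma_3$ be left invariant one-forms on $S^3 = SU(2)$, with $d\sigma_1 = \sigma_2 \wedge \sigma_3$ and cyclic. Write \eqref{eq: metric} as $g = -dt^2 + \sum a_i^2\sigma_i^2$ and put $H_i := \dot a_i/a_i$ and $\theta := \sum H_i$. The slices are Cauchy hypersurfaces. Their Ricci eigenvalues are
\[
	\rho_1 = \frac{a_1^4 - (a_2^2 - a_3^2)^2}{2a_1^2a_2^2a_3^2}
\]
and cyclic, and $\Scal = \sum \rho_i$. The equation $\Ric(g) = g$ is equivalent to
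\begin{equation} \label{eq: einstein}
	\dot H_i + \theta H_i + \rho_i = 1, \qquad \Scal + \theta^2 - \sum H_i^2 = 2.
\end{equation}
The last equation is the constraint, which is preserved by the first three. By a \emph{solution} we mean a maximal solution of \eqref{eq: einstein}.

\subsection{Collapse and expansion}

\begin{definition} \label{def: fates}
A solution \emph{collapses} to the future if $\theta < -\sqrt3$ at some time. It \emph{expands} to the future if $\theta > 0$ and $a_1a_2a_3 > 1$ at some time. The notions for the past are obtained by reversing time.
\end{definition}

Both are open conditions on the initial data. The names are justified by the following standard lemma, cf.\ \cite{Wal83}.

\begin{lemma} \label{le: fates}
A solution which collapses to the future ends at a finite value of $t$. A solution which expands to the future exists for all large $t$, and $H_i \to 1/\sqrt3$.
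\end{lemma}

\begin{proof}
By \eqref{eq: einstein}, $\dot\theta = 1 - \sum H_i^2 \leq 1 - \theta^2/3$, which gives the first claim. If $a_1$ is the largest of the $a_i$, then
\[
	\Scal = \frac{4a_2^2a_3^2 - (a_1^2 - a_2^2 - a_3^2)^2}{2a_1^2a_2^2a_3^2} \leq \frac{2}{a_1^2} \leq 2(a_1a_2a_3)^{-2/3}.
\]
The constraint therefore gives $\theta^2/3 \leq \sum H_i^2 \leq \theta^2 - 2 + 2(a_1a_2a_3)^{-2/3}$. In the expanding case, it follows that $\theta$ stays above a positive constant. It is bounded above by the inequality for $\dot\theta$. Hence the $H_i$ are bounded, the solution is global to the future and $a_1a_2a_3 \to \infty$. The same two inequalities now give $\theta \to \sqrt3$ and $\sum H_i^2 \to 1$.
\end{proof}

\subsection{A choice of variables}

With $h := \dot r/r$, $H := \dot c/c$ and $\Gamma := \cosh 2\beta$, the equations \eqref{eq: einstein} read
\begin{align}
	\dot h + \theta h &= 1 - \frac{\Gamma}{r^2} + \frac{c^2}{2r^4}, \label{eq: E1} \\
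	\dot H + \theta H &= 1 - \frac{c^2}{2r^4} + \frac{2\sinh^2 2\beta}{c^2}, \label{eq: E2} \\
	\ddot\beta + \theta\dot\beta &= -\frac{\sinh 4\beta}{c^2} + \frac{\sinh 2\beta}{r^2}, \label{eq: E3} \\
	h^2 + 2hH &= 1 - \frac{\Gamma}{r^2} + \frac{c^2}{4r^4} + \dot\beta^2 + \frac{\sinh^2 2\beta}{c^2}. \label{eq: E4}
\end{align}
Define a new time $s$ by $dt = r\,ds$, and denote $d/ds$ by a prime. Put
\[
	u := rc, \qquad y := u', \qquad p := \dot r/c,
\]
and describe the wave by polar coordinates $(J, \ph)$:
\[
	A := \sinh 2\beta = \sqrt J\cos\ph, \qquad B := c\dot\beta = -\sqrt J\sin\ph.
\]
Then $\Gamma = \sqrt{1 + J\cos^2\ph}$. The difference of \eqref{eq: E1} and \eqref{eq: E4} gives $p'$, the sum of \eqref{eq: E1} and \eqref{eq: E2} gives $y'$, and \eqref{eq: E3} gives $J'$ and $\ph'$. The result is
\begin{equation} \label{eq: system}
\begin{aligned}
	r' &= up, \qquad\quad p' = \frac{u}{4r^3} - \frac{r^5J}{u^3}, \\
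	u' &= y, \qquad\quad\;\; y' = (2r^2 - \Gamma)u + \frac{r^4J}{u}(1 + \cos 2\ph), \\
	J' &= -J\left(\frac{2up}{r}(1 - \cos 2\ph) + \frac{u}{r^2}\sin 2\ph\right), \\
	\ph' &= \frac{2r^2\Gamma}{u} - \frac{up}{r}\sin 2\ph - \frac{u}{r^2}\cos^2\ph,
\end{aligned}
\end{equation}
with the constraint
\begin{equation} \label{eq: constraint}
	r^2 = \Gamma + \frac{2py}{r} - \frac{u^2}{r^2}\left(p^2 + \frac{1}{4r^2}\right) - \frac{r^4J}{u^2}.
\end{equation}
For $u > 0$, the system is smooth up to $J = 0$. Time reversal acts by
\[
	R(r, p, u, y, J, \ph) := (r, -p, u, -y, J, -\ph).
\]
The symmetry $\ph \mapsto \ph + \pi$ changes the sign of $\beta$ and is induced by an automorphism of $SU(2)$. Our \emph{phase space} is the set \eqref{eq: constraint}, with $\ph$ taken modulo $\pi$. Along a solution we always use a continuous real lift of $\ph$.

\subsection{The Berger solutions}

Let $J = 0$. With $w := u^2$ and $dx = u\,ds$, the first four equations in \eqref{eq: system} become
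\begin{equation} \label{eq: xflow}
	\frac{dr}{dx} = p, \qquad \frac{dp}{dx} = \frac{1}{4r^3}, \qquad \frac{dw}{dx} = 2y, \qquad \frac{dy}{dx} = 2r^2 - 1.
\end{equation}
This system is regular whatever the sign of $w$. If $(r, p, y) = (l, 0, y_0)$ at $x = 0$ and the constraint holds, then
\begin{equation} \label{eq: taub}
	r^2 = l^2 + \frac{x^2}{4l^2}, \qquad w = 4l^4(1 - l^2) + 2y_0x + (2l^2 - 1)x^2 + \frac{x^4}{12l^2}.
\end{equation}
These are the Taub--NUT--de Sitter solutions. For $l = 1/2$ and $y_0 = 0$ we get $w = \frac13(x^2 - \frac34)^2$, and hence the solution $g_*$ given by
\begin{equation} \label{eq: gstar}
	x = \frac{\sqrt3}{2}\tanh\frac s2, \qquad u = \frac{\sqrt3}{4\cosh^2(s/2)}, \qquad r^2 = \frac14 + x^2, \qquad p = \frac xr.
\end{equation}
As $s \to \pm\infty$, it satisfies $(r, p, u, y) \to (1, \pm\sqrt3/2, 0, 0)$.

Let $\Sec$ be the set of points of phase space with $p = 0$ and with $(r, u, y, J)$ close to $(1/2, \sqrt3/4, 0, 0)$. It is transverse to the flow, since $p' > 0$, and the constraint determines $u$ on $\Sec$. Given a point of $\Sec$, solve \eqref{eq: xflow} with initial values $(r, 0, u^2, y)$. Then $w$ has non-degenerate local minima near $x = \pm\sqrt3/2$. Denote the minimal values by $D_\pm$. Differentiating \eqref{eq: taub} at $g_*$ gives
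\[
	dD_\pm = 2\,d(l^2) \pm \sqrt3\,dy_0.
\]
Hence $(D_+, D_-, J, \ph)$ are coordinates on $\Sec$. The map $R$ interchanges $D_+$ and $D_-$.

We need a formula for this minimal value near $y = 0$. Let $\abs{r - 1} \leq 1/10$ and $\abs p \leq 30$, and let $\abs y$ be small. The solution of \eqref{eq: xflow} through $(r, p, w, y)$ has a nearby zero of $y$, and we can use $y$ as the parameter along it. Since $dw/dy = 2y/(2r^2 - 1)$, the value of $w$ at that zero is
\begin{equation} \label{eq: G}
	w - y^2G(r, p, y), \qquad \text{where } G \text{ is smooth and } G(r, p, 0) = \frac{1}{2r^2 - 1}.
\end{equation}
By construction, \eqref{eq: G} is a first integral of \eqref{eq: xflow}.

\section{Reflection of gravitational waves} \label{sec: reflection}

By \eqref{eq: E3}, the tensor $2r^2\beta(\sigma_1^2 - \sigma_2^2)$ solves the Einstein equation linearised at $g_*$ if and only if
\begin{equation} \label{eq: linear}
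	(u\beta')' + \left(\frac{4r^4}{u} - 2u\right)\beta = 0,
\end{equation}
with $r$ and $u$ as in \eqref{eq: gstar}. In the variables $A = 2\beta$ and $B = u\beta'/r^2$, this is the system formed by the last two equations in \eqref{eq: system}, with $\Gamma = 1$.

The value of $J = A^2 + B^2$ at time $s$ is a quadratic form $Q_s$ in the initial values $(A(0), B(0))$. Since $\abs{J'} \leq CuJ$ and $u$ decays exponentially, $Q_s$ converges as $s \to \infty$ to a positive definite form $Q$, and
\begin{equation} \label{eq: Qs}
	Q_s = (1 + O(u(s)))\,Q.
\end{equation}
By time reversal, the limit of $J$ as $s \to -\infty$ is $Q(A(0), -B(0))$. We now show that the two limits are different in general.

\begin{thm}[Reflection] \label{thm: reflection}
The coefficient of $AB$ in $Q(A, B)$ is not zero.
\end{thm}

For a point of $\Sec$ with $J > 0$, define
\[
	J_\pm := Q(A, \pm B).
\]
The map $R$ interchanges $J_+$ and $J_-$. The ratio $J_+/J_-$ depends only on $\ph$. It equals one at $\ph = 0$, and its derivative there is non-zero by the theorem. We conclude:

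\begin{cor} \label{cor: coordinates}
There are $\lambda > 0$ and a sector $\Sec_0 = \{J > 0, \ \abs\ph \leq \ph_0\} \subset \Sec$, with $\ph_0 < \pi/2$, on which $(D_+, D_-, \log J_+, \log J_-)$ are coordinates. They take all values such that $\abs{D_\pm}$ and $J_\pm$ are small and $\abs{\log(J_+/J_-)} \leq \lambda$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm: reflection}]
Put $v := \sqrt u\,\beta$. By \eqref{eq: gstar}, we have $r^2/u = (2\cosh s - 1)/\sqrt3$ and $(\sqrt u)''/\sqrt u = 1/4 - 1/(1 + \cosh s)$. Equation \eqref{eq: linear} therefore becomes
\begin{equation} \label{eq: v}
	v'' + Vv = 0, \qquad V(s) = \frac43(2\cosh s - 1)^2 - \frac94 + \frac{1}{1 + \cosh s}.
\end{equation}
The potential is even, real on the real axis and holomorphic for $\abs{\Im s} < \pi$. In the variable $Z := 2e^s/\sqrt3$, the equation is
\[
	v_{ZZ} + Z^{-1}v_Z + \left(1 - \tfrac{4}{\sqrt3}Z^{-1} + O(Z^{-2})\right)v = 0,
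\]
with coefficients holomorphic at $Z = \infty$. This is an irregular singular point of rank one. By \cite[Ch.\ 7, Thm.\ 2.1]{Olv74}, there is a holomorphic solution $v_+$ with
\[
	v_+ = e^{iZ}Z^{-1/2 - 2i/\sqrt3}\left(1 + O(Z^{-1})\right), \qquad v_+' = iZv_+\left(1 + O(Z^{-1})\right)
\]
as $\Re s \to \infty$, uniformly for $0 \leq \Im s \leq \pi/2$.

Let $v$ be a real solution. On the real axis, $uZ \to 2$ and $r \to 1$ as $s \to \infty$. Hence
\[
	\lim_{s \to \infty} J = 2\lim_{s \to \infty}\left(Zv^2 + Z^{-1}(v')^2\right) = 2\abs{vv_+' - v'v_+}^2,
\]
and the Wronskian on the right may be evaluated at $s = 0$. Since $u'(0) = 0$, the numbers $v(0)$ and $v'(0)$ are positive multiples of $A(0)$ and $B(0)$. The coefficient in question is thus a non-zero multiple of $\Re\big(v_+'(0)\overline{v_+(0)}\big)$.

Assume that this number vanishes. The function $v_-(s) := \overline{v_+(-\bar s)}$ also solves \eqref{eq: v}, and
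\[
	v_+v_-' - v_+'v_- = -2\Re\big(v_+'(0)\overline{v_+(0)}\big) = 0.
\]
So $v_+$ and $v_-$ are proportional. On the line $s = \tau + i\pi/2$, the solution $v_+$ and its derivative decay faster than exponentially as $\tau \to \infty$. The same holds for $v_-$ as $\tau \to -\infty$. Hence $v_+$ decays at both ends of the line. There $\cosh s = i\sinh\tau$, so
\[
	\Re V = \frac43 - \frac{16}{3}\sinh^2\tau - \frac94 + \frac{1}{\cosh^2\tau} \leq \frac1{12} - \frac{16}{3}\tau^2.
\]
Multiplying \eqref{eq: v} by $\overline{v_+}$ and integrating along the line gives
\[
	\int_\R \left(\abs{v_+'}^2 + \frac{16}{3}\tau^2\abs{v_+}^2\right) d\tau \leq \frac1{12}\int_\R \abs{v_+}^2 d\tau.
\]
The lowest eigenvalue of this harmonic oscillator is $4/\sqrt3 > 1/12$, which is a contradiction.
\end{proof}

\section{The passage into a bounce} \label{sec: bounce}

We return to the non-linear equations. The following small corrections of $y$ and $J$ remove the leading oscillatory terms from \eqref{eq: system}:
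\begin{equation} \label{eq: normal_form}
	z := y - \frac{r^2J}{4}\sin 2\ph, \qquad K := J\exp\left(-u^2\left(\frac{p\sin 2\ph}{2r^3} + \frac{\cos 2\ph}{4r^4}\right)\right).
\end{equation}
Time reversal changes the sign of $z$ and preserves $K$.

For $\delta > 0$, let $\U_\delta \subset \Sec_0$ be the set where
\[
	0 < D_+ \leq \delta, \qquad \abs{D_-} \leq \delta, \qquad J_+ \leq 2D_+^{3/2},
\]
and write $\e := \sqrt{D_+}$. Throughout this section, $\d$ denotes any one of the vector fields
\[
	D_+\frac{\d}{\d D_+}, \qquad D_-\frac{\d}{\d D_-}, \qquad J_+\frac{\d}{\d J_+}, \qquad J_-\frac{\d}{\d J_-},
\]
and $o(1)$ denotes a quantity which tends to zero uniformly on $\U_\delta$ as $\delta \to 0$.

\begin{prop}[Half a cycle] \label{prop: half}
Let $\delta$ be small. The solution starting in $\U_\delta$ at $s = 0$, with $\abs{\ph(0)} \leq \ph_0$, exists up to a first zero $s_* > 1$ of $z$, and this zero is simple. At $s = s_*$, we have $r = 1 + o(1)$ and
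\begin{equation} \label{eq: half}
\begin{aligned}
	\log u &= \log\e + e_1, & \log K &= \log J_+ + e_2, \\
	p &= \frac{\sqrt3}{2} - \frac{\pi J_+}{4\e^3} + e_3, \qquad & \e\ph &= \pi + e_4,
\end{aligned}
\end{equation}
where $e_i = o(1)$ and $\d e_i = o(1)$. Moreover, the following hold on $[0, s_*]$.
\begin{enumerate}
\item[(a)] We have $2/5 \leq r \leq 11/10$, $u \leq 1$, $J = O(\e^3)$ and $\min c = (1 + o(1))\e$. The elapsed proper time is $(1 + o(1))\log(1/\e)$.
\item[(b)] If $J_+ \geq \e^3/2$, then $p' < 0$ at every zero of $p$ in $(0, s_*]$.
\item[(c)] There is a time at which $\dot\beta = 0$, $r = 1 + o(1)$, $c = (1 + o(1))\e$, $J = (1 + o(1))J_+$ and $H_i = O(1)$.
\end{enumerate}
\end{prop}

We start by rewriting the equations for small $u$. With $G$ as in \eqref{eq: G}, put
\begin{equation} \label{eq: D}
	D := u^2 - z^2G(r, p, z), \qquad \zeta := z/u, \qquad \kappa := K/u^3.
\end{equation}
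Fix a small $u_0 > 0$ and consider the region
\begin{equation} \label{eq: region}
	\abs{r - 1} \leq \tfrac1{10}, \qquad \abs p \leq 30, \qquad \abs\zeta \leq 2, \qquad 0 \leq \kappa \leq 12, \qquad 0 < u \leq u_0.
\end{equation}
We call a function \emph{regular} if it is a smooth function of $(r, p, u, \zeta, \kappa, \ph)$ on this region, up to and including $u = 0$, and is periodic in $\ph$.

\begin{lemma} \label{le: neck}
In the region \eqref{eq: region}, we have $z' = u(2r^2 - 1 + O(u)) > 0$ and
\begin{equation} \label{eq: neck}
\begin{gathered}
	\frac{dr}{dz} = f_1, \qquad \frac{d\log K}{dz} = f_2, \qquad \frac{dD}{dz} = \frac Ku f_3, \\
	\frac{dp}{dz} = -\frac{r^5}{2r^2 - 1}\frac{K}{u^4} + f_4, \qquad \frac{d\ph}{dz} = \frac{2r^2}{2r^2 - 1}\frac{1}{u^2} + \frac{f_5}{u},
\end{gathered}
\end{equation}
where the $f_i$ are regular and $\d f_i/\d\ph = O(u)$.
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for an unspecified regular function. We have $J = K(1 + u^2[\,\cdot\,])$ with $K = \kappa u^3$, and $\Gamma = 1 + K[\,\cdot\,]$. Hence \eqref{eq: system} gives
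\[
	p' = \frac{u}{4r^3} - r^5\kappa + u^2[\,\cdot\,], \qquad \ph' = \frac{2r^2}{u} + u[\,\cdot\,].
\]
When \eqref{eq: normal_form} is differentiated, the term $2r^2/u$ in $\ph'$ cancels the terms containing $\cos 2\ph$ and $\sin 2\ph$ in $y'$ and $J'/J$. What remains is
\[
	z' = (2r^2 - 1)u + \frac{r^4K}{u} + uK[\,\cdot\,], \qquad (\log K)' = -\frac{2up}{r} + u^2[\,\cdot\,].
\]
Also $(u^2)' = 2uz + uK[\,\cdot\,]$. Now regard $D$ as a function of $(r, p, u^2, z)$. Since \eqref{eq: G} is a first integral of \eqref{eq: xflow}, only the terms containing $K$ contribute to $D'$:
\[
	D' = K\left(-\frac{r^5}{u^3}\frac{\d D}{\d p} + \frac{r^4}{u}\frac{\d D}{\d z} + u[\,\cdot\,]\right).
\]
By \eqref{eq: G}, $\d D/\d p$ is $z^3$ times a smooth function of $(r, p, z)$, and $\d D/\d z$ is $z$ times such a function. So the first two terms in the bracket are regular and independent of $\ph$. Dividing everything by $z' = u(2r^2 - 1 + r^4\kappa u + u^2[\,\cdot\,])$ gives \eqref{eq: neck}, with regular $f_i$ which do not depend on $\ph$ at $u = 0$.
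\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: half}]
Let $\eta > 0$ be small. In what follows, $\delta$ is small depending on $\eta$, while the constants $C$ and those in $O(\cdot)$ depend on neither. It suffices to prove the statements with $O(\eta)$ in place of $o(1)$.

\emph{Step 1: Reaching $z = -\eta$.}
On $g_*$, the function $y$ is negative for $s > 0$ and eventually increases to zero. Let $T$ be the last time at which $y = -\eta$. At this time $u$, $r - 1$ and $p - \sqrt3/2$ are $O(\eta)$. The solutions starting in $\U_\delta$ stay close to $g_*$ until they cross $\{z = -\eta\}$ transversally, at a time close to $T$. Up to then, $p' > 0$, and $z < 0$ for $s \geq 1$.

The values of $r$, $p$, $u$, $\ph$ and $\log(J/J(0))$ at the crossing are smooth functions of $(D_+, D_-, J(0), \ph(0))$, up to $J(0) = 0$. For $J(0) = 0$, the values of $r$, $p$ and $u$ do not depend on $\ph(0)$, and $D = D_+$. In general, $D - D_+$ is therefore $J(0)$ times a smooth function, and $J(0) = O(\e^3)$.

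For $D_\pm = J(0) = 0$, the functions $\log(J/J(0))$ and $\ph$ are those of the linear equation \eqref{eq: linear}. By \eqref{eq: Qs}, its propagator from $0$ to $T$ and the inverse propagator are bounded independently of $T$. Hence $d\ph(T)/d\ph(0) = O(1)$. Furthermore, $\log(Q_T/Q)$ and its derivative in $\ph(0)$ are $O(\eta)$, since both are controlled by the coefficients of $Q_T - Q$.

Finally, $\d D_\pm$ and $\d J(0)$ are $O(\delta)$, while $\d\ph(0) = O(1)$. We conclude that, at $z = -\eta$,
\begin{equation} \label{eq: entry}
	r - 1, \quad p - \tfrac{\sqrt3}{2}, \quad \log(D/D_+), \quad \log(K/J_+) \quad \text{and their $\d$-derivatives are } O(\eta),
\end{equation}
and that $\e\ph = O(\eta)$ and $\d\ph = O(1)$.

\emph{Step 2: The solution on $-\eta \leq z \leq 0$.}
We solve \eqref{eq: neck} for $(r, p, D, K, \ph)$, with $u$ determined by \eqref{eq: D}. Suppose that on some interval $[-\eta, z_1]$, with $z_1 \leq 0$,
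\begin{equation} \label{eq: bootstrap}
	\abs{r - 1} \leq \tfrac1{10}, \qquad \abs p \leq 30, \qquad K \leq 4\e^3, \qquad \tfrac12\e^2 \leq D \leq 2\e^2.
\end{equation}
Since $1/2 \leq G \leq 2$, we get $\frac12(\e^2 + z^2) \leq u^2 \leq 2(\e^2 + z^2)$, and \eqref{eq: region} holds. We use the integrals
\begin{equation} \label{eq: integrals}
	\int_{-\eta}^0 \frac{dz}{u} \leq C\log\frac1\e, \qquad \int_{-\infty}^0 \frac{dz}{\e^2 + z^2} = \frac{\pi}{2\e}, \qquad \int_{-\infty}^0 \frac{dz}{(\e^2 + z^2)^2} = \frac{\pi}{4\e^3}.
\end{equation}
By \eqref{eq: neck}, $r$ and $\log K$ change by $O(\eta)$, and $\log D$ changes by $O(\e\log(1/\e))$. Hence
\begin{equation} \label{eq: u}
	r = 1 + O(\eta), \qquad K = (1 + O(\eta))J_+, \qquad u^2 = (1 + O(\eta))(\e^2 + z^2),
\end{equation}
and therefore
\begin{equation} \label{eq: p}
	p(z) = \frac{\sqrt3}{2} - J_+\int_{-\infty}^z \frac{d\tilde z}{(\e^2 + \tilde z^2)^2} + O(\eta).
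\end{equation}
All bounds in \eqref{eq: bootstrap} are improved, so the solution reaches $z = 0$. Integrating the equation for $\ph$ gives $\e\ph = \pi + O(\eta)$ there. This proves $e_i = O(\eta)$.

Statement (a) follows from \eqref{eq: u} and $dt = r\,dz/z'$. Under the assumption in (b), equation \eqref{eq: p} shows that $p$ can only vanish where $\abs z \leq C\e$. There $K/u^4 \geq 1/(C\e)$, so $dp/dz < 0$. For (c), note that $d\ph/dz$ is comparable to $\e^{-2}$ for $\abs z \leq \e$. Hence $\sin\ph = 0$ at some point with $\abs z \leq C\e^2$. At that point $h = up/r^2$ and $H = y/(ru) - h$ are bounded.

\emph{Step 3: The derivatives.}
We differentiate at fixed $z$. Let
\[
	M := 1 + \sup_{-\eta \leq z \leq 0}\left(\abs{\d r} + \abs{\d p} + \abs{\d\log D} + \abs{\d\log K}\right).
\]
By \eqref{eq: D} and \eqref{eq: G},
\begin{equation} \label{eq: du}
	\d\log u = \frac{D}{2u^2}\,\d\log D + O(\abs{\d r} + \eta\abs{\d p}) = O(M).
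\end{equation}
Hence $\d\zeta$ and $\d\kappa$ are $O(M)$, and Lemma \ref{le: neck} gives $\d f_i = O(M + u\abs{\d\ph})$. The last equation in \eqref{eq: neck} now implies
\[
	\abs{\frac{d}{dz}\d\ph} \leq \frac{CM}{u^2} + C\abs{\d\ph}.
\]
Since $\int_{-\eta}^z u^{-2} \leq C/u(z)$, Gr\"onwall's inequality gives $\abs{\d\ph} \leq CM/u$. The derivative of the phase is thus large, but we still have
\[
	\d f_i = O(M).
\]
This is the purpose of the corrections \eqref{eq: normal_form}.

By the first three equations in \eqref{eq: neck}, the quantities $\d r$, $\d\log K$ and $\d\log D$ change by $O(\eta M)$. For the last of them we use $K/D = O(\e)$ and \eqref{eq: integrals}. By \eqref{eq: entry}, all three are therefore $O(1 + \eta M)$. Since $\int K/u^4\,dz = O(1)$, the equation for $p$ and \eqref{eq: du} give $\d p = O(1 + \eta M)$ as well. For small $\eta$ it follows that $M \leq C$. Hence, on the whole interval,
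\begin{gather*}
	\d r = O(\eta), \qquad \d\log K = \d\log J_+ + O(\eta), \qquad \d\log D = \d\log D_+ + O(\eta), \\
	\d\log u = \frac{\e^2}{\e^2 + z^2}\,\d\log\e + O(\eta) = \d\log\sqrt{\e^2 + z^2} + O(\eta).
\end{gather*}
At $z = 0$ this gives $\d e_1, \d e_2 = O(\eta)$. Inserting it in the differentiated equations for $p$ and $\ph$ and using \eqref{eq: integrals}, we get at $z = 0$
\[
	\d p = -\d\left(\frac{\pi J_+}{4\e^3}\right) + O(\eta), \qquad \e\,\d\ph = \e\,\d\left(\frac\pi\e\right) + O(\eta).
\]
Together with $e_4 = O(\eta)$, this gives $\d e_3, \d e_4 = O(\eta)$.
\end{proof}

\section{The horseshoe} \label{sec: chaos}

\begin{definition}
Let $I \subset \Z$ be a non-empty interval. A solution \emph{has itinerary} $(N_n)_{n \in I}$ if $r$ has consecutive local minima at times $t_n$, for $n \in I \cup (I + 1)$, such that $\beta$ has exactly $N_n$ zeros in $[t_n, t_{n+1}]$. Given $\mu > 1$ and $N_* \in \N$, the sequence is called \emph{admissible} if $N_n \geq N_*$ and $\mu^{-1} \leq N_{n+1}/N_n \leq \mu$ whenever these terms are defined.
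\end{definition}

\begin{thm}[Chaos] \label{thm: main}
There are $\mu > 1$, $N_* \in \N$ and $C > 0$ such that the following hold.
\begin{enumerate}
\item To each admissible sequence $(N_n)_{n \in \Z}$ there is associated a solution on $\R \times S^3$ with this itinerary. It is causally geodesically complete and its slices have bounded volume. In the $n$-th cycle,
\[
	t_{n+1} - t_n = (2 + o(1))\log N_n, \qquad \min c = \frac{2 + o(1)}{N_n}, \qquad \max R_{abcd}R^{abcd} \geq \frac{N_n}{C},
\]
where $o(1) \to 0$ uniformly as $N_n \to \infty$.
\item For $N \geq N_*$, the solutions associated to the sequences with values in $[N, \mu N]$ form a compact hyperbolic invariant set in phase space. The return map to $\Sec$ is, on this set, topologically conjugate to the full shift on $\Z \cap [N, \mu N]$. The topological entropy of the flow on this set, with respect to proper time, tends to $1/2$ as $N \to \infty$.
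\item Every finite or half-infinite admissible sequence is the itinerary of a solution. At each finite end of the sequence, we may prescribe whether the solution collapses or expands in that time direction.
\item Every solution in \textup{(1)} is a limit of solutions which collapse or expand to the past, as prescribed, and collapse or expand to the future, as prescribed.
\end{enumerate}
\end{thm}

Before the proof, we draw two consequences. For general $\Lambda$, times are divided by $\sqrt\Lambda$, so the limit of the entropies is $\sqrt\Lambda/2$.

\begin{cor}[Final behaviour] \label{cor: final}
Consider the following four kinds of behaviour in one time direction:
\begin{itemize}
\item collapse in finite time,
\item expansion towards de Sitter space,
\item infinitely many cycles, within a compact subset of phase space,
\item infinitely many cycles, with bounded volume and unbounded Kretschmann scalar.
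\end{itemize}
All sixteen combinations of past and future behaviour occur. In particular, there are causally geodesically complete vacuum spacetimes on $\R \times S^3$ with bounded spatial volume and unbounded curvature.
\end{cor}

\begin{proof}
In each time direction, let the sequence either stop, or be constant, or be $N_* + \abs n$. We may assume that $(N_* + 1)/N_* \leq \mu$. The construction below gives the estimates in (1) also for the cycles at an infinite end of a half-infinite sequence. At a constant end, the points at the times $t_n$ stay in a compact subset of $\U_\delta \cap R\,\U_\delta$, so the solution stays in a compact set by Proposition \ref{prop: half}.
\end{proof}

As in \cite{Pet19}, we call linearised initial data \emph{gauge producing} if they are induced by a Lie derivative $\mathcal L_Vg$. They depend only on the restriction of $V$ to the slice.

\begin{cor}[Growth of gravitational waves] \label{cor: linear}
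On every spacetime in Theorem \ref{thm: main} \textup{(2)}, the linearised Einstein equation has a smooth solution with the following property. The $L^2$-distance from its initial data on $\{t = t_n\}$ to the space of gauge producing initial data grows exponentially in $t_n$ as $n \to \infty$.
\end{cor}

\begin{proof}
Take a non-zero unstable vector at time $t_0$, and differentiate a corresponding family of solutions \eqref{eq: metric} at fixed $t$. The background and the resulting linearised solution are invariant under the compact group generated by left translations and by the automorphisms changing the signs of two of the $\sigma_i$. Averaging over this group does not increase $L^2$-distances. So it suffices to consider invariant vector fields $V$ along the slice, and these are the constant multiples of $\d_t$. The distance in question is therefore comparable to the component of the linearised solution transverse to the flow. This grows exponentially in $n$, and the return times are bounded.
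\end{proof}

\begin{remark}
Periodic sequences give time-periodic solutions, by the uniqueness of the fixed point below. All the solutions descend to the space forms $F \backslash S^3$, for finite subgroups $F \subset SU(2)$.
\end{remark}

Let us turn to the proof. We first explain how two half cycles are joined. Given $m, \hat m \in \U_\delta$, denote the values at $s_*$ of the two solutions by $(r, p, u, K, \ph)$ and $(\hat r, \hat p, \hat u, \hat K, \hat\ph)$.

\begin{lemma} \label{le: matching}
Let $\delta$ be small and assume that, for some integer $N$,
\begin{equation} \label{eq: matching}
	u = \hat u, \qquad K = \hat K, \qquad p + \hat p = 0, \qquad \ph + \hat\ph = \pi N.
\end{equation}
Then the solution starting at $m$ next meets $\Sec$ at $R\hat m$, and $\beta$ has exactly $N$ zeros on the way.
\end{lemma}

\begin{proof}
At $z = 0$, use \eqref{eq: normal_form} to express $y$ and $J$ by $(r, p, u, K, \ph)$. For $\abs{r - 1} \leq 1/10$, the right hand side of \eqref{eq: constraint} is then $1 + O(u)$, and its derivative in $r$ is $O(u)$. So the constraint determines $r$ by $(p, u, K, \ph)$. Since it is invariant under $R$ and under $\ph \mapsto \ph + \pi$, we get $r = \hat r$. The first solution is thus continued by the time reverse of the second. Neither half meets $\Sec$ in between, because $p > 0$ in Step 1 of the proof of Proposition \ref{prop: half} and $r$ is close to one in Step 2.

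Along the joined solution, $\ph$ starts in $[-\ph_0, \ph_0]$ and ends in $\pi N + [-\ph_0, \ph_0]$. The zeros of $\beta$ are the times at which $\cos\ph = 0$, and $\ph' > 0$ at each of them by \eqref{eq: system}. Hence there are exactly $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\emph{Step 1: The equations.}
Let $(N_n)_{n \in \Z}$ be admissible. We look for the points $m_n \in \Sec_0$ at which the solution meets $\Sec$. To the $n$-th cycle we attach four unknowns $X_n = (\alpha_n, \gamma_n, \hat\alpha_n, \hat\gamma_n)$, and we define the points by Corollary \ref{cor: coordinates} and
\begin{equation} \label{eq: ansatz}
\begin{aligned}
	D_+(m_n) &= \left(\frac{2}{N_n}\right)^2e^{2\alpha_n}, & J_+(m_n) &= \frac{2\sqrt3}{\pi}\left(\frac{2}{N_n}\right)^3e^{\gamma_n}, \\
	D_-(m_{n+1}) &= \left(\frac{2}{N_n}\right)^2e^{2\hat\alpha_n}, \qquad & J_-(m_{n+1}) &= \frac{2\sqrt3}{\pi}\left(\frac{2}{N_n}\right)^3e^{\hat\gamma_n}.
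\end{aligned}
\end{equation}
Define $F: \R^4 \to \R^4$ by
\[
	F(\alpha, \gamma, \hat\alpha, \hat\gamma) := \left(\alpha - \hat\alpha, \ \gamma - \hat\gamma, \ 2 - e^{\gamma - 3\alpha} - e^{\hat\gamma - 3\hat\alpha}, \ e^{-\alpha} + e^{-\hat\alpha} - 2\right).
\]
Then $F(0) = 0$ and $dF(0)$ is invertible. Choose $0 < \varrho \leq 1/10$ and $\mu > 1$ such that $F$ is a diffeomorphism near the box $\mathcal B := [-\varrho, \varrho]^4$ and $2\varrho + 3\log\mu \leq \lambda$.

Let all $X_n$ lie in $\mathcal B$. Then $\abs{\log(J_+/J_-)} \leq \lambda$ and $1/2 \leq J_\pm D_\pm^{-3/2} \leq 2$ at each $m_n$. Given $\delta$, the points $m_n$ and $Rm_n$ are therefore defined and lie in $\U_\delta$, once $N_*$ is large.

We impose \eqref{eq: matching} with $m = m_n$, $\hat m = Rm_{n+1}$ and $N = N_n$, in the form
\[
	\left(\log\frac{u}{\hat u}, \ \log\frac{K}{\hat K}, \ \frac{2}{\sqrt3}(p + \hat p), \ \frac{2(\ph + \hat\ph)}{\pi N_n} - 2\right) = 0.
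\]
By \eqref{eq: half} and \eqref{eq: ansatz}, this is the equation
\begin{equation} \label{eq: fixed}
	F(X_n) + E_n(X_{n-1}, X_n, X_{n+1}) = 0.
\end{equation}
The derivatives in the unknowns are constant multiples of the vector fields $\d$ in Section \ref{sec: bounce}. Proposition \ref{prop: half} thus shows that the $C^1$-norm of $E_n$ on $\mathcal B^3$ tends to zero as $\delta \to 0$, uniformly in $n$ and in the sequence.

We use maximum norms throughout. Fix $\delta$ so small that $F^{-1}(-E_n)$ maps $\mathcal B^3$ into the interior of $\mathcal B$, with Lipschitz constant at most $1/10$. Then
\[
	(X_n)_n \mapsto \left(F^{-1}(-E_n(X_{n-1}, X_n, X_{n+1}))\right)_n
\]
is a contraction of $\mathcal B^\Z$, and \eqref{eq: fixed} has a unique solution in $\mathcal B^\Z$. If two sequences agree for $\abs n \leq k$, then iterating the Lipschitz bound shows that the two solutions $X$ and $\tilde X$ satisfy
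\begin{equation} \label{eq: decay}
	|X_0 - \tilde X_0| + |X_{-1} - \tilde X_{-1}| \leq C\,10^{-k}.
\end{equation}

\emph{Step 2: Proof of \textup{(1)}.}
By Lemma \ref{le: matching}, the $m_n$ lie on a single solution, and $\beta$ has $N_n$ zeros between $m_n$ and $m_{n+1}$. Since $r' = up$, Proposition \ref{prop: half} (b) shows that the $m_n$ are exactly the local minima of $r$. So the solution has the right itinerary.

The numbers $D_\pm$ at $m_n$ and $m_{n+1}$ are $O(N_n^{-2})$. Hence $E_n$, and therefore $X_n$, tend to zero as $N_n \to \infty$. Proposition \ref{prop: half} (a) now gives the bound on the volume, the length of the cycle and the minimum of $c$. In particular, the solution is defined for all $t \in \R$.

Let $\xi$ be a causal geodesic. Its momenta with respect to the right invariant Killing fields are conserved. They differ from the left invariant momenta $a_i^2\sigma_i(\xi')$ by a rotation, so $\sum a_i^4\sigma_i(\xi')^2$ is constant. Here the prime is the derivative in an affine parameter. Since $a_1$ and $a_2$ are bounded below and $c$ is bounded above,
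\[
	(t')^2 = -g(\xi', \xi') + \sum a_i^2\sigma_i(\xi')^2 \leq \mathrm{const}/c^2.
\]
Each cycle contains a piece close to $g_*$ on $0 \leq s \leq 1$, and so contributes a fixed positive amount to $\int c\,dt$. Hence $\xi$ is complete.

For the curvature, consider the time in Proposition \ref{prop: half} (c). There $H_1 = H_2 = h$, the $H_i$ are bounded, and $\abs A = \sqrt J$ is comparable to $\e^{3/2}$. Let $\mathcal E$ and $\mathcal M$ be the electric and magnetic parts of the Weyl tensor. We have
\[
	\rho_1 - \rho_2 = \frac{4A\Gamma}{c^2} - \frac{2A}{r^2},
\]
so the Gauss equation gives $\abs{\mathcal E} \geq \e^{-1/2}/C$. The second fundamental form is $h$ times the induced metric plus $(H - h)\,e_3^\flat \otimes e_3^\flat$, where $e_3$ is the unit vector along the fibre. By the Koszul formula, the derivative of $e_3$ in the slice is bounded by
\[
	C\left(\abs{\frac{a_1}{a_2a_3} - \frac{a_2}{a_1a_3}} + \frac{a_3}{a_1a_2}\right) = C\left(\frac{2\abs A}{c} + \frac{c}{r^2}\right) = O(\e^{1/2}).
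\]
The Codazzi equation gives $\abs{\mathcal M} = O(\e^{1/2})$. Therefore
\[
	R_{abcd}R^{abcd} = 8\left(\abs{\mathcal E}^2 - \abs{\mathcal M}^2\right) + \frac83 \geq \frac{1}{C\e},
\]
and $\e$ is comparable to $1/N_n$.

\emph{Step 3: Proof of \textup{(2)}.}
By \eqref{eq: decay}, the map $(N_n) \mapsto m_0$ is continuous on the full shift over $\Z \cap [N, \mu N]$. It is injective, because the sequence can be read off from the solution. It is therefore a homeomorphism onto a compact set $\Omega \subset \Sec_0$. By uniqueness of the fixed point, it conjugates the shift to the return map $P$.

We verify the cone criterion for hyperbolicity \cite[Cor.\ 6.4.8]{KH95}. It requires two complementary cone fields, of which the first is mapped into its interior and expanded by $dP$, and the second by $dP^{-1}$. Write a tangent vector to $\Sec_0$ as $v = (v^-, v^+)$, where $v^\pm \in \R^2$ are its components in the coordinates $(\frac12\log D_\pm, \log J_\pm)$. Let $v$ be based at $m_n \in \Omega$ and let $\tilde v = dP(v)$. For $m$ close to $m_n$, the pair $(m, RP(m))$ satisfies \eqref{eq: matching} with the same integer $N_n$. We may therefore differentiate \eqref{eq: fixed}. The variation of $X_n$ is $(v^+, \tilde v^-)$, so
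\[
	\max\left(\abs{v^+}, \abs{\tilde v^-}\right) \leq \tfrac1{10}\max\left(\abs{v^-}, \abs{v^+}, \abs{\tilde v^-}, \abs{\tilde v^+}\right).
\]
If $\abs{v^+} \geq \abs{v^-}$, it follows that $\abs{\tilde v^+} \geq 10\abs v$ and $\abs{\tilde v^+} \geq 10\abs{\tilde v^-}$. Similarly, if $\abs{\tilde v^-} \geq \abs{\tilde v^+}$, then $\abs{v^-} \geq 10\abs{\tilde v}$ and $\abs{v^-} \geq 10\abs{v^+}$. Hence $\Omega$ is hyperbolic, with two-dimensional stable and unstable bundles.

The flow on the invariant set is a suspension of the full shift on $(\mu - 1)N + O(1)$ symbols. Its entropy lies between the logarithm of this number divided by the largest return time and divided by the smallest. All return times are $(2 + o(1))\log N$, so the entropy tends to $1/2$.

\emph{Step 4: Proof of \textup{(3)} and \textup{(4)}.}
Suppose that the sequence ends with $N_k$. We define $D_-$ and $J_-$ at $m_{k+1}$ by \eqref{eq: ansatz}, and replace the missing half of the data by
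\[
	D_+(m_{k+1}) = \pm\delta, \qquad J_+(m_{k+1}) = J_-(m_{k+1}).
\]
Then $Rm_{k+1} \in \U_\delta$, so Proposition \ref{prop: half} still applies. A beginning of the sequence is treated in the same way, with time reversed. The contraction argument of Step 1 is unchanged, and gives a solution with the required itinerary.

As $N_* \to \infty$, with $\delta$ fixed, the point $m_{k+1}$ converges to the point with $D_+ = \pm\delta$ and $D_- = J = 0$. The solution starting there is given by \eqref{eq: taub}. For the upper sign, $w$ is positive on $[0, \infty)$ and $a_1a_2a_3 = r\sqrt w \to \infty$. This solution expands to the future. For the lower sign, $w$ has a first positive zero, which is simple. As it is approached,
\[
	\theta = \frac1r\left(\frac{up}{r} + \frac yu\right) \to -\infty,
\]
so this solution collapses. Both conditions in Definition \ref{def: fates} are open. They therefore also hold for the solution starting at $m_{k+1}$, if $N_*$ is large. This proves (3).

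Finally, apply (3) to the truncations $(N_n)_{\abs n \leq k}$ of an admissible sequence, with any choice of behaviour at the two ends. The estimate \eqref{eq: decay} holds for these solutions too, since their equations \eqref{eq: fixed} agree with the original ones for $\abs n < k$. Their points $m_0$ thus converge to the point $m_0$ of the full sequence as $k \to \infty$. This proves (4).
\end{proof}

\end{document}
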